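\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{\bf Confidence Intervals for Unobserved Events by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite sample from a distribution over a countable alphabet usually misses some of the symbols. Painsky proved that the probabilities of all the missed symbols are covered by one confidence interval (CI), whose length does not depend on the alphabet size. His proof applies Markov's inequality to an $r$-norm of these probabilities, bounds the worst-case expectation, and minimizes over $r$. In this note we prove the same theorem, with the same constant, by counting: at most $1/t$ symbols have probability $t$ or more. The proof also solves the minimization. For $n$ observations and a confidence level $1-\alpha$, the endpoint of the CI is exactly the root of $(1-t)^n=\alpha t$. Further, when the alphabet size is known, the same count gives an explicit CI which is never longer than the one previously obtained by numerical optimization. Finally, we give a finite-sample bound on how much the alphabet-free CI can be shortened.
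\end{abstract}

\section{Introduction}

Suppose that $n$ independent observations are drawn from an unknown distribution $p$ over a countable alphabet $\mathcal X$. How large can the probability of a symbol be, if it was never drawn? For example, a registry that records $58$ cases of a disease may contain no instance of several of its types, and we would like a single upper bound that holds for all of these types together.

For one symbol, fixed in advance, the answer is the \textit{rule-of-three} (ROT). We solve $(1-t)^n=\alpha$ and report $[0,t]$, which is roughly $[0,3/n]$ for $\alpha=0.05$. For $k$ symbols, a Bonferroni correction replaces this equation by $k(1-t)^n=\alpha$. The resulting interval deteriorates with $k$, and says nothing when the alphabet is infinite. The main theorem of Painsky \cite[Theorem 1]{painsky} removes the dependence on $k$. Its endpoint is expressed as a minimum over an auxiliary exponent $r\ge1$.

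In this note we show that this theorem is itself a Bonferroni correction, with $1/t$ in the place of $k$. Indeed, the interval $[0,t]$ can fail only at symbols of probability at least $t$, and there is room for no more than $1/t$ of them. The entire proof consists of two displayed lines, (\ref{count}) and (\ref{compare}), and the maximum of a function of one variable. It is given in Section \ref{unbounded}. The sections that follow are by-products, and the proof does not rely on them. Section \ref{bounded} treats a known alphabet size, and Section \ref{tight} treats tightness.

\section{Previous Work}

The ROT is a standard tool for samples with no events; see Hanley and Lippman-Hand \cite{hanley}. Painsky \cite{painsky} posed its multinomial version as a selective inference problem, and solved it with the $r$-norm method, which we recall in Section \ref{unbounded}. Later work has kept this method. Colombi, Beraha, Painsky and Favaro \cite{incidence} applied it to presence--absence data, and Colombi, Beraha, Durante and Favaro \cite{bayes} used it to construct Bayesian credible intervals. We know of no earlier proof of the theorem by a different route.

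The counting step that we use is folklore, and we claim no credit for it. A union bound over finitely many events of probability at least $t$, each of which is missed with probability at most $(1-t)^n$, is the Occam's razor argument of Blumer et al.\ \cite{occam}. Treating the symbols above a probability threshold separately is familiar from the analysis of the Good--Turing estimator by McAllester and Schapire \cite{ms}. For a recent instance in which symbols are counted by their mass ahead of a union bound, see Adibi and Krysta \cite[Section 4.2]{adibi}.

The chance of missing a frequent symbol has also been studied in other fields. Gregorius \cite{gregorius} considered the loss of alleles whose frequency is at least a given threshold. Anceaume et al.\ \cite{anceaume} showed that, when all coupon probabilities are bounded below, a coupon collector is slowest if all of them but one equal the lower bound. The extremal distributions in our appendices are of this kind.

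What we add is the observation that the folklore bound implies the theorem of \cite{painsky} with no loss in the constant, and in fact gives exactly the same interval. We have not found this identity in the literature.

\section{Problem Statement}

Fix an integer $n\ge1$ and $\alpha\in(0,1)$. Let $X^n$ consist of $n$ independent draws from $p$, and let $N_u(X^n)$ count the draws that equal $u$. The largest missing probability is
\begin{equation}
M_{max}(X^n)=\max_{u\in\mathcal X}\ p(u)\,\mathbf 1\big(N_u(X^n)=0\big).
\end{equation}
The maximum exists, since only finitely many $p(u)$ exceed any positive level. An interval $[0,t]$ covers the probabilities of all the unobserved symbols if and only if it covers $M_{max}(X^n)$.

For a real $r\ge1$, and with the convention $0^0=1$, define
\begin{equation}\label{Tr}
q^*_{r,n}=\frac{r-1}{r-1+n},\qquad
T_r=\left(\frac{(q^*_{r,n})^{r-1}(1-q^*_{r,n})^n}{\alpha}\right)^{1/r}.
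\end{equation}
Our goal is to prove that $P\big(M_{max}(X^n)\ge\min_{r\ge1}T_r\big)\le\alpha$ for every $p$. This is Theorem 1 of \cite{painsky}.

\section{Unbounded Alphabet Size}\label{unbounded}

The function $(1-t)^n/t$ decreases continuously from $\infty$ to $0$ on $(0,1]$. Hence, there is a unique $\tau\in(0,1)$ such that
\begin{equation}\label{tau}
(1-\tau)^n=\alpha\tau .
\end{equation}

\begin{proposition}\label{prop_count}
Every distribution $p$ over a countable alphabet satisfies $P(M_{max}(X^n)\ge\tau)\le\alpha$.
\end{proposition}

\begin{proof}
The event occurs exactly when some symbol with $p(u)\ge\tau$ is unobserved. There are at most $1/\tau$ such symbols, as their probabilities sum to at most one. By the union bound,
\begin{equation}\label{count}
P\big(M_{max}(X^n)\ge\tau\big)\le\sum_{u:\,p(u)\ge\tau}(1-p(u))^n\le\frac{(1-\tau)^n}{\tau}=\alpha .
\end{equation}
\end{proof}

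It remains to compare $\tau$ with $T_r$. The point $q^*_{r,n}$ maximizes $q^{r-1}(1-q)^n$ over $q\in[0,1]$. This is clear for $r=1$, while for $r>1$ the logarithmic derivative $(r-1)/q-n/(1-q)$ is decreasing and vanishes at $q^*_{r,n}$. Comparing the maximum with the value at $q=\tau$, and using (\ref{tau}), we get
\begin{equation}\label{compare}
\alpha\,(T_r)^r=(q^*_{r,n})^{r-1}(1-q^*_{r,n})^n\ \ge\ \tau^{r-1}(1-\tau)^n=\alpha\,\tau^r .
\end{equation}
Thus $T_r\ge\tau$ for every $r\ge1$. Equality holds when $q^*_{r,n}=\tau$, that is, when $r=1+n\tau/(1-\tau)$. Together with Proposition \ref{prop_count}, this completes the proof of the following theorem.

\begin{theorem}[Theorem 1 of \cite{painsky}, with the minimum evaluated]\label{main}
For every distribution $p$ over a countable alphabet, every $n\ge1$ and every $\alpha\in(0,1)$,
\[
P\left(M_{max}(X^n)\ge\min_{r\ge1}\Big((q^*_{r,n})^{r-1}(1-q^*_{r,n})^n/\alpha\Big)^{1/r}\right)\le\alpha .
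\]
Moreover, the minimum equals the root $\tau$ of (\ref{tau}), and it is attained at $r=1+n\tau/(1-\tau)$.
\end{theorem}

Let us compare this proof with the original one. The argument in \cite{painsky} introduces the random variables $M_r=\sum_u p^r(u)\mathbf 1(N_u(X^n)=0)$ and bounds $M_{max}$ by $M_r^{1/r}$. It then applies Markov's inequality to $M_r$, and controls $\mathbb E M_r$ uniformly in $p$ through a separate proposition. This gives a family of intervals, which is left to be minimized over $r$. Here, all of these steps are replaced by (\ref{count}). The two proofs share only the maximization of $q^{r-1}(1-q)^n$, and we need it only to match the form in which the theorem was stated. The interval $[0,\tau]$ is defined, and shown to be valid, without any reference to $r$.

The identity $\min_rT_r=\tau$ also explains the role of the exponent. Markov's inequality for $M_r$ amounts to replacing the indicator of $p(u)\ge t$, in the union bound, by the larger quantity $(p(u)/t)^r$. The minimization over $r$ then leads back to the bound (\ref{count}), and no further.

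\section{Bounded Alphabet Size}\label{bounded}

Let $\Delta_k$ be the set of distributions over $k\ge2$ symbols. For this setup, the endpoint proposed in \cite{painsky} is the smallest of the numbers
\begin{equation}\label{Trk}
T_{r,k}=\left(\frac1\alpha\,\max_{p\in\Delta_k}\sum_u p^r(u)(1-p(u))^n\right)^{1/r},\qquad r\ge1 .
\end{equation}
The inner maximum is computed numerically, with the help of a structural description of its maximizers \cite[Theorem 2]{painsky}. If we keep the indicator instead of the $r$-th power, the worst case has a closed form.

\begin{proposition}\label{prop_k}
For $t\in(0,1]$, the maximum of $\sum_{u:\,p(u)\ge t}(1-p(u))^n$ over $p\in\Delta_k$ is attained, and equals
\[
U_k(t)=\begin{cases}
\lfloor 1/t\rfloor\,(1-t)^n, & kt>1,\\[2pt]
(k-1)(1-t)^n+\big((k-1)t\big)^n, & kt\le1 .
\end{cases}
\]
\end{proposition}

The proof is given in Appendix A. Notice that $U_k(1)=0$, and that $U_k$ is non-increasing, being a maximum of non-increasing functions of $t$. Define
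\[
\tau_k=\inf\{t\in(0,1]\;:\;U_k(t)\le\alpha\}.
\]

\begin{theorem}\label{thm_k}
Every $p\in\Delta_k$ satisfies $P(M_{max}(X^n)>\tau_k)\le\alpha$. Further, $\tau_k\le T_{r,k}$ for every $r\ge1$.
\end{theorem}

\begin{proof}
For $\tau_k<t\le 1$, the union bound gives $P(M_{max}(X^n)\ge t)\le U_k(t)\le\alpha$, and for $t>1$ this probability is zero. Letting $t$ decrease to $\tau_k$ proves the first claim. For the second, put $t=T_{r,k}>0$. We may assume that $t\le1$. If $p$ attains $U_k(t)$, then
\[
t^r\,U_k(t)\le\sum_{u:\,p(u)\ge t}p^r(u)(1-p(u))^n\le\alpha t^r
\]
by (\ref{Trk}). Hence $U_k(t)\le\alpha$, and so $\tau_k\le t$.
\end{proof}

In other words, the closed interval $[0,\tau_k]$ has the prescribed coverage and is never longer than the interval of \cite{painsky}. It is found by bisection on one explicit monotone function.

\section{Tightness Analysis}\label{tight}

The near-optimality of the interval in Theorem \ref{main} is demonstrated in \cite{painsky} by a numerical comparison with uniform distributions. The count in (\ref{count}) points to a natural test case, in which as many symbols as possible have probability exactly $t$. For $t\in(0,1)$, let $p_t$ assign probability $t$ to each of $\lfloor1/t\rfloor$ symbols, and the remaining mass to one more symbol. These distributions give a bound that holds for all $n$ and $\alpha$.

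\begin{proposition}\label{prop_tight}
Under $p_\tau$,
\[
P\big(M_{max}(X^n)\ge\tau\big)\ge\alpha\,\frac{1-\tau}{1+\alpha}.
\]
Further, if a constant $c>0$ satisfies $P(M_{max}(X^n)\ge c)\le\alpha$ for every distribution over a countable alphabet, then
\begin{equation}\label{gap}
c\ge\tau-\frac1n\log\frac{1}{(1-\alpha)(1-\tau)} .
\end{equation}
\end{proposition}

The proof is a standard second moment computation, and is given in Appendix B.

\section{Numerical Examples}

Set $\alpha=0.05$. For $n=58$, equation (\ref{tau}) gives $\tau\approx0.089$. This agrees with the value reported in \cite{painsky} for the $58$ cancer cases among young Maori women. For $n=1000$, the sample size of the synthetic experiments in \cite{painsky}, we obtain $\tau\approx0.00782$, attained at $r\approx8.9$. The right-hand side of (\ref{gap}) is then about $0.00776$. Therefore, no constant endpoint that is valid for all distributions improves on $\tau$ by as much as one percent in this case.

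\section{Discussion}

In this note we showed that the dimension-free CI for unobserved events is a Bonferroni-corrected ROT, in which the correction counts only the symbols that can cause an error. The three equations
\[
(1-t)^n=\alpha,\qquad k\,(1-t)^n=\alpha,\qquad \frac1t\,(1-t)^n=\alpha
\]
give valid endpoints for one symbol, for $k$ symbols, and for an arbitrary countable alphabet. The set $\{u:p(u)\ge t\}$ is unknown, but it is not random. This is why an ordinary union bound suffices, although the unobserved symbols are selected by the data.

Finally, the proof uses only two facts about the model: the symbol $u$ is missed with probability $(1-p(u))^n$, and the probabilities have a bounded sum. It therefore applies to presence--absence data with $\sum_up(u)=S\in(0,\infty)$. There, at most $S/t$ symbols have probability $t$ or more, and Section \ref{unbounded} holds with $\alpha/S$ in place of $\alpha$ in (\ref{Tr}) and (\ref{tau}). This recovers the $r$-norm bound of \cite[Section 3.2]{incidence} for a known $S$, and shows that its best value over $r$ is the root of $S(1-t)^n=\alpha t$.

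\begin{appendices}

\section{A Proof for Proposition \ref{prop_k}}

First, assume that $kt>1$, and let $m=\lfloor1/t\rfloor\le k-1$. The sum has at most $m$ terms, each of which is at most $(1-t)^n$. The value $m(1-t)^n$ is attained by $m$ symbols of probability $t$ and one symbol of probability $1-mt<t$.

Next, assume that $kt\le1$. If some symbol has probability below $t$, the sum is at most $(k-1)(1-t)^n$. Otherwise, $p$ belongs to the simplex $\{p\in\Delta_k: p(u)\ge t\text{ for all }u\}$, whose vertices are the permutations of $(t,\dots,t,1-(k-1)t)$. On this simplex the sum equals $\sum_u(1-p(u))^n$, which is convex in $p$. Its maximum is therefore attained at a vertex, where it equals $(k-1)(1-t)^n+((k-1)t)^n$. \qed

\section{A Proof for Proposition \ref{prop_tight}}

Fix $t\in(0,1)$ and let $m=\lfloor1/t\rfloor$. Draw the sample from $p_t$, and let $Z$ be the number of unobserved symbols among the $m$ symbols of probability $t$. Write $\mu(t)=\mathbb EZ=m(1-t)^n>0$. If $m=1$, then $Z(Z-1)=0$. If $m\ge2$, then $0\le1-2t\le(1-t)^2$, and so
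\[
\mathbb E\,Z(Z-1)=m(m-1)(1-2t)^n\le\mu(t)^2 .
\]
In both cases $\mathbb EZ^2\le\mu(t)+\mu(t)^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{second}
P\big(M_{max}(X^n)\ge t\big)\ge P(Z>0)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\frac{\mu(t)}{1+\mu(t)} .
\end{equation}
By (\ref{tau}) we have $\mu(\tau)=\alpha\tau\lfloor1/\tau\rfloor$, which lies between $\alpha(1-\tau)$ and $\alpha$. The first claim now follows from (\ref{second}) with $t=\tau$.

For the second claim we may assume that $c<\tau$. Applying (\ref{second}) with $t=c$, the assumption on $c$ gives $\mu(c)\le\alpha/(1-\alpha)$. In addition, $\lfloor1/c\rfloor\ge\lfloor1/\tau\rfloor$ and $\log\frac{1-c}{1-\tau}=\int_c^\tau\frac{ds}{1-s}\ge\tau-c$. Hence,
\[
\frac{\alpha}{1-\alpha}\ge\mu(c)\ge\mu(\tau)\left(\frac{1-c}{1-\tau}\right)^n\ge\alpha(1-\tau)\,e^{n(\tau-c)} .
\]
Taking logarithms gives (\ref{gap}). \qed

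\end{appendices}

\end{document}
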